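\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\bw}{\mathbf w}

\title{A stable form of Fraenkel's conjecture\\ for words and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraenkel's conjecture, recently proved by Tan and Zhang, says that a balanced word on three or more letters with distinct letter frequencies has the frequencies of one periodic episturmian word, the \emph{Fraenkel word}. We show that this rigidity survives when balance is relaxed by an arbitrary constant. Suppose that, for each letter and each $k$, the distance from an occurrence of the letter to the $k$-th next one varies by at most $m$. If the frequencies are distinct, then the word is ultimately a shuffle of at most $K(m)$ Fraenkel words, whatever the size of the alphabet. This follows from a characterization of the finite unions of real arithmetic progressions with distinct differences and bounded discrepancy. As a further consequence, the moduli of an exact $m$-cover by Beatty sequences with distinct moduli form boundedly many geometric progressions of ratio $2$.
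\end{abstract}

\section{Introduction}

\emph{Episturmian words} \cite{DJP} and \emph{balanced words} are two extensions of Sturmian words to larger alphabets. Glen, Justin and Pirillo \cite{GJP} described by lexicographic inequalities the infinite words all of whose factors are episturmian. On two letters these are exactly the balanced words, but on more letters the two families separate. The aperiodic balanced words were determined by Graham \cite{Gr} and Hubert \cite{Hu}, and the balanced episturmian words by Paquin and Vuillon \cite{PV}. Among the latter are the \emph{Fraenkel words} $(abacaba)^\omega$, $(abacabadabacaba)^\omega$, $\ldots$, whose letter frequencies are proportional to $1,2,4,\ldots$

Fraenkel's conjecture \cite{Fr,EG,AGH} asserts that, on three or more letters, no other distinct frequencies occur in a balanced word. It was established for up to seven letters in \cite{Ti2,BV}. Tan and Zhang \cite{TZ} have now proved it in general, by Fourier analysis and three finite computations. Their proof depends on exact balance: it finds a letter of frequency at least $1/3$, and deleting such a letter leaves a balanced word.

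Here we show that the powers of $2$ are already forced by balance \emph{up to a constant}. We measure imbalance as Sano, Miyoshi and Kataoka \cite{SMK} do, by the variation $m$ of the distances between occurrences of a letter. Our main result (Theorem~\ref{T:words}) is that \emph{a word of imbalance $m$ with distinct letter frequencies is ultimately a shuffle of at most $K(m)$ Fraenkel words}. The bound does not depend on the alphabet, and the frequencies may be irrational. Thus all such words are assembled from boundedly many periodic episturmian words. A converse holds for the frequencies. We neither use nor reprove the theorem of Tan and Zhang, which is sharper when $m=1$.

The result is deduced from Theorem~\ref{T:blocks}: \emph{a finite union of real arithmetic progressions with distinct differences has bounded discrepancy if and only if it splits into boundedly many slightly perturbed Fraenkel configurations}. That theorem also applies to exact multiple covers by Beatty sequences, for which Graham and O'Bryant \cite{GO} proposed an extension of Fraenkel's conjecture. It applies as well to disjoint covering systems with boundedly many repeated moduli; the case of a single repeated modulus is studied in \cite{BFF2,Ha}.

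The proof treats the primes in decreasing order. For primes $\ell\ge5$ we adapt two known ideas. One is the Davenport--Mirsky--Newman--Rado argument, which looks at the Fourier coefficient of a least frequency; see \cite{GO,TZ} for its use with Beatty sequences. The other is the inequality $\prod_{p<\ell}p/(p-1)<\ell-1$, familiar from Burshtein's conjecture on covering systems (see \cite{BFF1}). For $\ell=3$ this becomes an equality. The difficulty is real, since there are \emph{infinite} disjoint covering systems with distinct moduli $2^i3^j$ (see \cite{FS,Le}). The main new step is a sequence of test functions with cusps, which shows that a finite system cannot imitate these infinite ones at bounded cost. A martingale argument then locates the progressions.

Section~2 fixes terminology. Section~3 deals with the primes $\ell\ge5$, and Section~4 with the prime $3$, which completes the description of the frequencies. Section~5 characterizes the systems of bounded discrepancy. In Section~6 we return to words and to covers.

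\section{Preliminaries}

\subsection{Words and balance}

We consider infinite words $\bw=w_0w_1w_2\cdots$ over a finite alphabet in which every letter occurs infinitely often. The positions of a letter $a$ are denoted by $p_a(0)<p_a(1)<\cdots$. The word is \emph{recurrent} if each of its factors occurs infinitely often. It is \emph{balanced} if, for each letter, the numbers of its occurrences in two factors of equal length differ by at most $1$.

\begin{defn}
The word $\bw$ is \textbf{$m$-gap-balanced} if, for every letter $a$ and all $k,n,n'\ge0$,
\[
\bigl|\,(p_a(n+k)-p_a(n))-(p_a(n'+k)-p_a(n'))\,\bigr|\le m .
\]
\end{defn}

\noindent\textit{Note.} For recurrent words this is the property called $m$-balance in \cite{SMK}, and $m=1$ gives the balanced words. We change the name because ``$m$-balanced'' usually has another meaning; see Remark~\ref{R:sharp}.

Given distinct letters $a_1,a_2,\ldots$, put $F_1=a_1$ and $F_k=F_{k-1}a_kF_{k-1}$. The $n$-th letter of $F_k$, for $1\le n<2^k$, is $a_{i+1}$, where $2^i$ is the largest power of $2$ dividing $n$. The word $F_k^\omega$ is standard episturmian, with directive word $a_1a_2\cdots a_ka_1^\omega$. A \emph{Fraenkel word} is a suffix of some $F_k^\omega$, $k\ge1$.

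We call $\bw$ a \emph{shuffle of $K$ Fraenkel words} if its alphabet can be split into $K$ parts so that, for each part, erasing all the other letters leaves a Fraenkel word. For instance, a Sturmian word is a shuffle of $a^\omega$ and $b^\omega$.

\subsection{Systems of progressions}

Let $\TT=\RR/\ZZ$ and $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to $\ZZ$. The sawtooth $B(x)=\frac12-\{x\}$ has Fourier series $\sum_{k\ne0}e(kx)/(2\pi ik)$ and satisfies
\begin{equation}\label{eq:dist}
\sum_{j=0}^{v-1}B(x+j/v)=B(vx).
\end{equation}

A \emph{system} is a finite set $S$ of positive reals, the \emph{frequencies}, with a \emph{phase} $\beta_q\in\TT$ for each $q\in S$. Thus the frequencies of a system are distinct. Its \emph{points} are those of the progressions $\Lambda_q=\{x\in\RR: qx\equiv\beta_q \bmod 1\}$, counted with multiplicity. Put
\[
H(x)=\sum_{q\in S}B(qx-\beta_q).
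\]
The number of points in $(x,y]$ is $(y-x)\sum_{q\in S}q+H(y)-H(x)$. Accordingly, the \emph{discrepancy} of the system is $D=\sup H-\inf H$. Since $H$ has mean $0$, we have $|H|\le D$.

For positive reals, $q\mid t$ means that $t/q$ is an integer. Define
\[
\theta(t)=\sum_{q\in S,\ q\mid t}\frac qt\,e\Bigl(\frac tq\,\beta_q\Bigr),\qquad E=\sum_{t>0}|\theta(t)|^2 .
\]
We call $E$ the \emph{energy}. The Fourier coefficient of $H$ at $t>0$ is $\overline{\theta(t)}/(2\pi i)$. By Parseval's identity, $E$ is $2\pi^2$ times the mean value of $H^2$, and so
\begin{equation}\label{eq:ED}
E\le2\pi^2D^2 .
\end{equation}

\begin{defn}
A \textbf{run} is a set $\{q,2q,\ldots,2^{k-1}q\}$ with $k\ge1$. A \textbf{block} is a system whose frequencies form a run, with largest element $q^*$ say, and which has the following property for some $\xi\in\RR$: each $\Lambda_f$ is obtained from $\xi+(\frac12+\ZZ)/f$ by a translation of length at most $1/(10q^*)$. The block is \textbf{standard} if all these translations are zero.
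\end{defn}

\begin{lem}\label{L:block}
Consider a block as above, with translations of length at most $\lambda\le1/(10q^*)$.
\begin{enumerate}[(i)]
\item Its consecutive points are at least $3/(10q^*)$ apart. Labelled by their frequencies, they spell $\cdots F_kF_kF_k\cdots$.
\item If $x$ is at distance more than $\lambda$ from $\xi+\ZZ/(2q^*)$, then $H(x)$ is within $2q^*\lambda$ of
\[
B(2q^*(x-\xi))-B(q(x-\xi)).
\]
\item We have $|H|\le3$, and $|H|\le1$ if the block is standard.
\end{enumerate}
\end{lem}

\begin{proof}
The points of the standard block are the $\xi+n/(2q^*)$ with $2^k\nmid n$. The label of such a point is $q^*/2^i$, where $2^i$ is the largest power of $2$ dividing $n$. This gives (i). For the standard block, \eqref{eq:dist} with $v=2$ makes $H$ telescope to the expression in (ii). Translating $\Lambda_f$ changes $H(x)$ by at most $f\lambda$, apart from a term $\pm1$ if a point passes over $x$. At most one point of the block does so, and none does under the hypothesis of (ii). As $\sum f<2q^*$, we obtain (ii) and (iii).
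\end{proof}

\subsection{Measures on the circle}

For a measure $\mu$ on $\TT$, we write $|\mu|$ for its total variation, $\widehat\mu(k)=\int e(kx)\,d\mu(x)$, and $d_*\mu$ for its image under $x\mapsto dx$. The unit mass at $x$ is $\delta(x)$. A function $f$ on $\TT$ is \emph{antiperiodic} if $f(x+\frac12)=-f(x)$.

For a squarefree integer $Q$ with $\omega$ prime factors, let $\sigma_Q$ be the convolution of the measures
\[
\delta(0)-\frac1{p-1}\sum_{j=1}^{p-1}\delta(j/p)\qquad(p\mid Q,\ p\text{ prime}).
\]
Then $|\sigma_Q|=2^\omega$, and convolution with $\sigma_Q$ annihilates every function of period $1/p$ with $p\mid Q$. The weight of a point of order $d\mid Q$ is $\prod_{p\mid d}(-1/(p-1))$, a normalized Ramanujan sum.

\begin{lem}\label{L:sigma}
In an arc of length $\lambda$, the atoms of $\sigma_Q$ of order at least $Y$ have total absolute weight at most $4^\omega(\lambda+1/Y)$.
\end{lem}

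\begin{proof}
There are $2^\omega$ possible orders $d$. The arc contains at most $\lambda d+1$ points of order $d$, each of absolute weight at most $2^\omega/d$.
\end{proof}

\section{Rows and planes}

In Sections 3 and 4 we fix a system of energy at most $E$. The word \emph{bounded} means bounded in terms of $E$ alone.

For a prime $\ell$, let $\Gamma_\ell$ be the multiplicative group generated by the primes less than $\ell$.

\begin{defn}
An \textbf{$\ell$-class} is a coset of $\Gamma_\ell$ in $(0,\infty)$ that meets $S$. The $3$-classes are called \textbf{rows} and the $5$-classes \textbf{planes}. An $\ell$-class $C'$ \textbf{precedes} an $\ell$-class $C$, written $C'\prec C$, if $C=kC'$ for an integer $k>1$ with no prime factor less than $\ell$.
\end{defn}

The integer $k$ is unique, and $\prec$ is a strict partial order. If $q\in C'$ divides $t\in C\ne C'$, then $C'\prec C$, and $t/q$ is $k$ times an integer of $\Gamma_\ell$.

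\begin{prop}\label{P:planes}
The number of planes is bounded.
\end{prop}

\begin{proof}
The reciprocals of the integers in $\Gamma_\ell$ sum to $w_\ell=\prod_{p<\ell}p/(p-1)$. The ratio $w_\ell/(\ell-1)$ is non-increasing in $\ell$ and equals $3/4$ for $\ell=5$. It tends to $0$ by Mertens' theorem. For $f\in S$ we have
\begin{equation}\label{eq:least}
|\theta(f)|\ge1-\sum_{q\in S,\ q\mid f,\ q<f}q/f .
\end{equation}
Let $f_C$ be the least element of $S$ in an $\ell$-class $C$, and take $f=f_C$. The class $C$ contributes nothing to the sum. Since the frequencies are distinct, a class $C/k\prec C$ contributes at most $w_\ell/k$.

First choose $\ell\ge5$ with $\ell/w_\ell\ge8E$, and list the $\ell$-classes by increasing $f_C$. For the $i$-th class, the sum in \eqref{eq:least} is at most $(i-1)w_\ell/\ell$. Hence $|\theta(f_C)|\ge1/2$ whenever $i\le4E+1$, and there can be at most $4E$ classes.

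Now let $5\le\ell<\ell'$ be consecutive primes, and suppose that the number of $\ell'$-classes is bounded. For an $\ell'$-class $X$, let $N(X)$ be the number of $\ell$-classes $C\subset X$. In the sum \eqref{eq:least} for $f_C$, the divisors lying in $X$ contribute at most $w_\ell\sum_{j\ge1}\ell^{-j}\le3/4$. If $u(C)$ is the contribution of the other divisors, then
\[
|\theta(f_C)|+u(C)\ge1/4 .
\]
An $\ell$-class $C'$ contained in $X'=X/k\prec X$ contributes to $u(C)$ only if $C=k\ell^jC'$ with $j\ge0$. Since $k>\ell$, it contributes at most $w_\ell\ell/((\ell-1)k)\le3/4$ to $\sum_{C\subset X}u(C)$. Each $C$ has $|\theta(f_C)|\ge1/8$ or $u(C)\ge1/8$, so
\[
N(X)\le64E+6\sum_{X'\prec X}N(X').
\]
By induction along $\prec$, the number of $\ell$-classes is bounded. Boundedly many such steps bring us to $\ell=5$.
\end{proof}

To go further we must use the phases. For $t>0$ put
\[
\mu_t=\sum_{i\ge0,\ t/2^i\in S}2^{-i}\,\delta(2^i\beta_{t/2^i}),\qquad \eta(t)=|\widehat\mu_t(1)| .
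\]
These depend only on the row of $t$, and they vanish if $t$ is in no row. We have $|\mu_t|\le2$ and
\begin{equation}\label{eq:theta}
\theta(t)=\sum_{d\text{ odd}}\widehat\mu_{t/d}(d)/d .
\end{equation}
If $\mu_t\ne0$, we separate its first term and write $\mu_t=w\,\delta(x)+\rho$. Then $\rho\ge0$ and $|\rho|\le w\le1$.

\begin{lem}\label{L:dominant}
With this notation,
\begin{equation}\label{eq:dominant}
w-|\rho|+8\int\|y-x-\tfrac12\|^2\,d\rho(y)\le\eta(t).
\end{equation}
If $f$ is antiperiodic, $|f|\le1$, and $|f(y)-f(y')|\le L\|y-y'\|^\alpha$ with $0<\alpha\le1$, then
\begin{equation}\label{eq:holder}
\Bigl|\int f\,d\mu_t\Bigr|\le(2+L)\,\eta(t)^{\alpha/2}.
\end{equation}
\end{lem}

\begin{proof}
The real part of $e(-x)\widehat\mu_t(1)$ is $w-|\rho|+\int(1-\cos2\pi(y-x-\frac12))\,d\rho(y)$. Since $1-\cos2\pi z\ge8\|z\|^2$, we get \eqref{eq:dominant}. Next,
\[
\int f\,d\mu_t=(w-|\rho|)f(x)+\int\bigl(f(y)-f(x+\tfrac12)\bigr)\,d\rho(y).
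\]
By \eqref{eq:dominant} and H\"older's inequality, its modulus is at most $\eta(t)+L\eta(t)^{\alpha/2}$. Finally $\eta(t)\le2$.
\end{proof}

\begin{lem}\label{L:pure}
Let $U$ be a union of $n$ rows that contains every row preceding one of them. For $\varepsilon>0$, the number of $t\in U$ with $\eta(t)>\varepsilon$ is at most a function of $n$, $E$ and $\varepsilon$.
\end{lem}

\begin{proof}
For odd $d$, \eqref{eq:holder} with $f(y)=e(dy)$ gives $|\widehat\mu_t(d)|\le9d\sqrt{\eta(t)}$. So \eqref{eq:theta} yields
\[
\eta(t)\le|\theta(t)|+9\sum_{d>1\text{ odd}}\sqrt{\eta(t/d)} .
\]
As $t$ ranges over a row, the sum has one term for each preceding row, with a fixed $d$. If $\eta(t)>\varepsilon$, then either $|\theta(t)|>\varepsilon/2$, or $\eta(t/d)>(\varepsilon/18n)^2$ for one of these $d$. The first case occurs at most $4E/\varepsilon^2$ times. Induction along $\prec$ finishes the proof.
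\end{proof}

\section{A characterization of the frequencies}

A union of $K$ disjoint runs can be given phases for which the energy is at most $2\pi^2K^2$, by Lemma~\ref{L:block}. This section proves the converse.

\begin{thm}\label{T:runs}
In a system of energy at most $E$, the number of rows is bounded, and $S$ is a union of boundedly many runs. Moreover, for $\varepsilon>0$, the number of $q\in S$ with $\eta(q)>\varepsilon$ is at most a function of $E$ and $\varepsilon$.
\end{thm}

The proof rests on two lemmas. From now on $\alpha$ is defined by $3^\alpha=9/5$, so that $1/2<\alpha<1$. All H\"older constants refer to this exponent.

\begin{lem}\label{L:chi}
Let $Q$ be a squarefree multiple of $6$ with $\omega$ prime factors. There are $r\in(0,10^{-4})$, depending only on $\omega$, and an antiperiodic function $\chi:\TT\to[-1,1]$ with $\chi(0)=1$, such that the following hold with $A=r^{-\alpha}$.
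\begin{enumerate}[(i)]
\item $\widehat\chi(k)=0$ unless $\gcd(k,Q)=1$, and $\sum k^2|\widehat\chi(k)|^2$ is at most a function of $\omega$.
\item $\chi(x)\le1-0.99A\|x\|^\alpha$ if $\|x\|\le r$, and $\chi(x)\le1/2$ if $\|x\|\ge r$.
\item $\chi(x)\le1/3$ unless $x$ is within $r$ of $0$ or $\pm1/6$.
\item The H\"older constant of $\chi$ is at most $1.01A$ on $\TT$, and at most $0.51A$ on each of the arcs of radius $1/12$ about $\pm1/3$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $g(x)=\max(0,1-A\|x\|^\alpha)$. Its H\"older constant is $A$, and $g'\in L^2$ because $\alpha>1/2$. Write $g*\sigma_Q=\chi_1+\chi_2$, where $\chi_1$ comes from the atoms of order less than $r^{-1/3}$. Put $\zeta=4^\omega(2r+r^{1/3})$. By Lemma~\ref{L:sigma}, $|\chi_2|\le\zeta$, and the H\"older constant of $\chi_2$ is at most $2\zeta A$. Choose $r<10^{-4}$ so that $\zeta\le10^{-3}$, and set
\[
\chi=(\chi_1+\chi_2)/(1+\chi_2(0)).
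\]
Then (i) holds and $\chi$ is even. As $6\mid Q$, property (i) shows that $\chi$ is antiperiodic and that $\chi(0)+\chi(1/3)+\chi(-1/3)=0$. Hence $\chi(\pm1/3)=-1/2$ and $\chi(\pm1/6)=1/2$ exactly.

The atoms used in $\chi_1$ are more than $r^{2/3}\ge6r$ apart. So $\chi_1$ is a sum of multiples of translates of $g$, with supports at least $4r$ apart. The multipliers are $1$ at $0$, $-1$ at $1/2$, $-1/2$ at $\pm1/3$, and $1/2$ at $\pm1/6$. All others have modulus at most $1/4$. This gives (iii). It also gives (iv): two points at distance less than $4r$ meet at most one support, while $A(4r)^\alpha\ge2$.

Finally, at distance $h\le r$ from $0$ (resp.\ from $\pm1/6$), the function $\chi_1$ has dropped by $Ah^\alpha$ (resp.\ $Ah^\alpha/2$), while $\chi_2$ has changed by at most $2\zeta Ah^\alpha$. Together with (iii), this proves (ii). In particular $\chi\le1$, and $\chi\ge-1$ by antiperiodicity.
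\end{proof}

Fix such a function $\chi$. For $t>0$ define
\[
\nu_t=\sum_{j\ge0}3^{-j}(3^j)_*\mu_{t/3^j},\qquad \kappa_t=\nu_t-\mu_t,\qquad
\Delta(t)=\sup_x\Bigl|\int\chi(y-x)\,d\nu_t(y)\Bigr| .
\]
Then $\kappa_t=\frac13\,3_*\nu_{t/3}$ and $|\kappa_t|\le2\sum_{j\ge1}3^{-j}=1$. We call $t$ \emph{linked} if both $t$ and $t/2$ belong to $S$.

\begin{example}
The next lemma is modelled on a limiting configuration. Suppose that $\mu_t=\delta(x)+\delta(x+\frac13)$. To complete this to an equilateral triangle, $\kappa_t$ must be $\delta(x+\frac23)$, which uses all the mass available. Then $\nu_{t/3}$ has the largest possible mass, and the same demand can pass to $t/9$, $t/27$, and so on. In a finite system this process has to stop. The lemma shows that stopping it costs a fixed total error, however many steps it takes.
\end{example}

\begin{lem}\label{L:descent}
Let $f$ be the least element of $S$ in some row, and put $t_j=f/3^j$. If
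\[
\Delta(t_0)+\cdots+\Delta(t_n)\le1/100,
\]
then $t_1,\ldots,t_{n+1}$ are linked.
\end{lem}

\begin{proof}
Write $\mu_j,\nu_j,\kappa_j$ for the measures at $t_j$, and $x_j=\beta_{t_j}$ when $t_j\in S$. For $0\le j\le n$ we construct antiperiodic functions $\psi_j$ such that
\begin{equation}\label{eq:psi}
|\psi_j|\le1,\qquad \int\psi_j\,d\kappa_j\ge1-\frac43\sum_{i\le j}\Delta(t_i)\ge1-\frac1{75}.
\end{equation}
Since $\mu_0=\delta(x_0)$, we may take $\psi_0(x)=-\chi(x-x_0)$. The later functions will be given by
\begin{equation}\label{eq:rec}
\psi_{j+1}(x)=\tfrac13\psi_j(3x)-c_{j+1}\,\chi(x-x_{j+1}),\qquad c_{j+1}=1+\tfrac13\psi_j(3x_{j+1}),
\end{equation}
so that $\psi_{j+1}(x_{j+1})=-1$. Put $c_0=1$. Suppose that $\psi_0,\ldots,\psi_j$ satisfy \eqref{eq:psi}, and that the steps below have been carried out for the smaller indices.

\smallskip
\noindent\emph{Step 1: $t_{j+1}$ is linked.} By \eqref{eq:psi}, $|\nu_{j+1}|=3|\kappa_j|\ge2.96$. Hence $|\mu_{j+1}|\ge1.96>3/2$, which forces $t_{j+1}$ and $t_{j+1}/2$ to be in $S$.

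We also have $\int(1-\psi_j)\,d\kappa_j\le1/75$, with a non-negative integrand, and $\kappa_j$ has mass at least $1/3$ at $3x_{j+1}$. Therefore
\begin{equation}\label{eq:b}
\psi_j(3x_{j+1})\ge0.96,\qquad 1.32\le c_{j+1}\le4/3 .
\end{equation}

\smallskip
\noindent\emph{Step 2: $3x_{j+1}-x_j$ is within $r$ of a point $s_j$, where $s_0=1/2$ and $s_j=\pm1/3$ for $j\ge1$.} Let $y=3x_{j+1}$. For $j=0$, \eqref{eq:b} gives $\chi(y-x_0-\frac12)>1/2$, and Lemma~\ref{L:chi}(ii) applies.

For $j\ge1$, \eqref{eq:rec} and \eqref{eq:b} give $\chi(y-x_j-\frac12)\ge\frac34(0.96-\frac13)>\frac13$. So $y-x_j$ is within $r$ of $1/2$ or of $\pm1/3$. Suppose that it is within $r$ of $1/2$. Then $3y+\frac12-x_{j-1}$ is within $4r$ of $s_{j-1}$, where $\chi\le1/3$. It follows that $\psi_{j-1}(3y+\frac12)\ge-\frac13-\frac49$, that is, $\psi_{j-1}(3y)\le\frac79$. But $\kappa_{j-1}$ has mass at least $1/9$ at $3y$. Thus $\int(1-\psi_{j-1})\,d\kappa_{j-1}\ge2/81>1/75$, a contradiction.

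\smallskip
\noindent\emph{Step 3: on the arc of radius $3r$ about $3x_{j+1}$, the H\"older constant of $\psi_j$ is at most $2A$.} Unfolding \eqref{eq:rec}, we get
\[
\psi_j(y)=-\sum_{i=0}^j3^{-i}c_{j-i}\,\chi(3^iy-x_{j-i}).
\]
Let $y$ lie in the arc. By Step 2, $y-x_j$ is within $4r$ of $s_j$. If $i<j$ and $3^iy-x_{j-i}$ is within $h$ of $s_{j-i}$, then $3^{i+1}y-x_{j-i-1}$ is within $3h+r$ of $s_{j-i-1}$, because $3s_{j-i}=0$ in $\TT$. So for $i<\min(j,5)$, the argument of the $i$-th term stays within $364r<1/12$ of $s_{j-i}=\pm1/3$.

By Lemma~\ref{L:chi}(iv), the H\"older constant of such a term is at most $0.68(3/5)^iA$. That of any term is at most $1.35(3/5)^iA$. For $j\le4$ the total is at most $1.7A$. For $j\ge5$ it is at most
\[
\bigl(1.7+1.35\cdot\tfrac52\cdot(3/5)^5\bigr)A<2A .
\]

\smallskip
\noindent\emph{Step 4: if $j<n$, then $\psi_{j+1}$ satisfies \eqref{eq:psi}.} Let $h=\|x-x_{j+1}\|$. If $h\ge r$, then $\psi_{j+1}(x)\ge-\frac13-\frac43\cdot\frac12=-1$. If $h<r$, then Step 3 and \eqref{eq:b} give
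\begin{align*}
\psi_{j+1}(x)+1&=\tfrac13\bigl(\psi_j(3x)-\psi_j(3x_{j+1})\bigr)+c_{j+1}\bigl(1-\chi(x-x_{j+1})\bigr)\\
&\ge(-1.2+1.32\cdot0.99)Ah^\alpha\ge0 .
\end{align*}
So $\psi_{j+1}\ge-1$, and $|\psi_{j+1}|\le1$ by antiperiodicity.

The measure $\mu_{j+1}$ is $\delta(x_{j+1})$ plus a positive measure of mass at most $1$. Hence $\int\psi_{j+1}\,d\mu_{j+1}\le0$, and
\[
\int\psi_{j+1}\,d\kappa_{j+1}\ge\int\psi_{j+1}\,d\nu_{j+1}\ge\int\psi_j\,d\kappa_j-\tfrac43\Delta(t_{j+1}).
\]
This completes the induction, and Step 1 proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:runs}]
We first bound the number of rows. By Proposition~\ref{P:planes} and induction along $\prec$, it is enough to treat a plane $P$ under the assumption that the planes preceding $P$ contain boundedly many rows. Let $U$ be the union of those rows. Lemma~\ref{L:pure} applies to $U$. Below, $C$ denotes various bounded quantities.

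Every plane commensurable with $P$ is uniquely of the form $(u/v)P$, with $u,v$ coprime to each other and to $6$. For each plane with $u>1$, choose a prime factor of $u$. Let $Q$ be the product of $2$, $3$ and the distinct primes chosen. It has boundedly many prime factors. Take $\chi$ from Lemma~\ref{L:chi}.

Let $t\in P$, and let $k\ge1$ be coprime to $Q$. If $q\in S$ divides $kt$, then the numerator of $q/t$ divides $k$. This numerator is then the number $u$ attached to the plane of $q$, so it equals $1$ by the choice of $Q$. Thus $q\mid t$. Consequently
\[
k\,\theta(kt)=\widehat\lambda_t(k),\qquad\text{where}\quad
\lambda_t=\sum_{d\text{ odd}}\frac1d\,d_*\mu_{t/d}=\nu_t+\sum_{d\text{ odd},\ t/d\in U}\frac1d\,d_*\mu_{t/d}.
\]
We integrate $\chi(y-x)$ against this identity. For $\lambda_t$ we use Lemma~\ref{L:chi}(i) and the Cauchy--Schwarz inequality, and for the last sum we use \eqref{eq:holder}. The result is
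\begin{equation}\label{eq:Delta}
\Delta(t)\le C\sqrt{E(t)}+\Delta'(t),
\end{equation}
where
\[
E(t)=\sum_{\gcd(k,6)=1}|\theta(kt)|^2,\qquad
\Delta'(t)=C\sum_{d\text{ odd},\ t/d\in U}d^{\alpha-1}\eta(t/d)^{\alpha/2}.
\]
The products $kt$ here are all distinct, so $\sum_{t\in P}E(t)\le E$.

Call a coset of $3^{\ZZ}$ in $P$ a \emph{column}. Let $R\subset U$ be a row, lying in the plane $P/v$. For a column $Z$, the set $R\cap(Z/v)$ has a single element $s_R(Z)$, and the map $Z\mapsto s_R(Z)$ is injective. If $t\in Z$ and $t/d\in R$ with $d$ odd, then $t/d=s_R(Z)$ and $d=3^jv$ for some $j\ge0$. Summing a geometric series, we find
\[
\sum_{t\in Z}\Delta'(t)\le C\sum_{R\subset U}\eta(s_R(Z))^{\alpha/2}.
\]
This sum is bounded for every column. By Lemma~\ref{L:pure}, it is at most $1/200$ for all but boundedly many columns.

Let $R_1\prec\cdots\prec R_V$ be the rows in $P$, and let $f_i$ be the least element of $S\cap R_i$. Let $n_i$ be the least $n$ with $\sum_{j\le n}\Delta(f_i/3^j)>1/100$. It exists by Lemma~\ref{L:descent}, since $S$ is finite. Put
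\[
I_i=\{f_i/3^j:0\le j\le n_i\}.
\]
By the same lemma, every element of $I_i$ other than $f_i$ is linked. In particular these elements lie in distinct rows preceding $R_i$, so $|I_i|\le i$. Moreover no $f_i$ is linked, so the sets $I_i$ are pairwise disjoint.

Each $I_i$ lies in a column. Hence $\sum_{t\in I_i}\Delta'(t)\le1/200$ for all but boundedly many $i$. For these $i$, \eqref{eq:Delta} gives
\[
\frac1{200}\le C\sum_{t\in I_i}\sqrt{E(t)}\le C\Bigl(i\sum_{t\in I_i}E(t)\Bigr)^{1/2}.
\]
Squaring, dividing by $i$ and summing shows that $\sum_{i\le V}1/i$ is bounded. So $V$ is bounded, as required.

The last assertion of the theorem is now Lemma~\ref{L:pure}, applied to the union of all the rows. Finally, if $q\in S$ and $q/2\notin S$, then $\eta(q)\ge1/2$ by \eqref{eq:dominant}. So $S$ has boundedly many maximal runs.
\end{proof}

\section{A characterization of systems of bounded discrepancy}

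So far we have used only the mean square of $H$. Its supremum also controls the positions of the progressions.

\begin{thm}\label{T:blocks}
For every $D$ there is a number $K_0(D)$ such that every system of discrepancy at most $D$ can be partitioned into at most $K_0(D)$ blocks. Conversely, a system that can be partitioned into $K$ blocks has discrepancy at most $6K$.
\end{thm}

\begin{proof}
The converse is Lemma~\ref{L:block}(iii). For the direct part, \emph{bounded} means bounded in terms of $D$, and the constants in $O(\cdot)$ are absolute.

By \eqref{eq:ED} and Theorem~\ref{T:runs}, there are boundedly many rows. It suffices to split one row $R$, minimal for $\prec$, into boundedly many blocks. Indeed, removing these blocks leaves a system of bounded discrepancy with fewer rows. After rescaling, we may suppose that $S\cap R=\{2^l:l\in L\}$, where $L$ is a set of non-negative integers. Write $\beta_l$ for the phase of $2^l$, and put $G(x)=\sum_{l\in L}B(2^lx-\beta_l)$.

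\smallskip
\noindent\emph{Step 1: isolating the row.} Take the mean value of $H(x+n)$ over the integers $n\ge0$. Terms with irrational $q$ disappear. By \eqref{eq:dist}, a term with $q=u/v$ in lowest terms becomes $B(ux-v\beta_q)/v$. In particular $G$ is unchanged. If $q\notin R$, then $u$ has an odd prime factor because $R$ is minimal, and we can choose this prime to depend only on the row of $q$.

Let $Q$ be the product of the distinct primes chosen, $\omega$ their number, and $\sigma=\sigma_Q$. Then $Q$ is odd and $\omega$ is bounded. Convolution with $\sigma$ removes all the terms outside $R$, so $|\sigma*G|\le2^\omega D$.

For $c\ge0$, let $M_c(x)$ be the average of $G(x+i2^{-c})$ over $0\le i<2^c$. By \eqref{eq:dist},
\[
M_c(x)=\sum_{l\in L,\ l\ge c}B(2^lx-\beta_l)+W_c(x),\qquad
W_c(x)=\sum_{l\in L,\ l<c}2^{l-c}B(2^cx-2^{c-l}\beta_l).
\]
Put $h_c^\pm=\sup(\pm\,\sigma*M_c)$. Since $M_{c+1}$ is an average of translates of $M_c$, both sequences are non-increasing in $c$. They lie in $[-2^\omega D,2^\omega D]$.

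\smallskip
\noindent\emph{Step 2: cutting the row into blocks.} Fix $\tau>0$, small enough in terms of $\omega$. Call $l\in L$ \emph{good} if $\eta(2^l)\le\tau^5$. By Theorem~\ref{T:runs}, only boundedly many $l\in L$ are not good. Each of those forms a block by itself.

Let $l$ be good, and write $\mu_{2^l}=\delta(\beta_l)+\rho$. Then $W_l(x)=\int B(2^lx-y)\,d\rho(y)$. By \eqref{eq:dominant}, $|\rho|\ge1-\tau^5$, and all but $\tau/8$ of this mass lies within $\tau^2$ of $\beta_l+\frac12$. Hence $l-1\in L$, the point $2\beta_{l-1}$ is within $\tau^2$ of $\beta_l+\frac12$, and
\begin{equation}\label{eq:W}
W_l(x)=B(2^lx-\beta_l-\tfrac12)+O(\tau)\qquad\text{if }\ \|2^lx-\beta_l-\tfrac12\|>\tau^2 .
\end{equation}
It follows that the good indices form boundedly many intervals $J$. On each $J$ we can choose real numbers $\xi_l$, one after another, with
\[
2^l\xi_l\equiv\beta_l+\tfrac12 \pmod 1,\qquad |\xi_l-\xi_{l-1}|\le\tau^22^{-l}.
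\]
Then $\Lambda_{2^l}=\xi_l+2^{-l}(\frac12+\ZZ)$.

Start with $b=\max J$. Let $a$ be the largest index of $J$ below $b$ with $|\xi_a-\xi_b|>\tau2^{-b}$. The indices in $(a,b]$ form a block. Call $(a,b)$ a \emph{cut}, and repeat with $a$ in place of $b$. When no such $a$ exists, the remaining indices of $J$ form a block. It remains to bound the number of cuts.

\smallskip
\noindent\emph{Step 3: the effect of a cut.} Let $(a,b)$ be a cut, and let $c$ be the least integer with $|\xi_a-\xi_b|>\tau2^{-c}$. Since $|\xi_a-\xi_b|\le\tau^22^{-a}$, we have $a<c\le b$. Comparing each $\xi_l$ with $\xi_b$ gives
\[
|\xi_l-\xi_c|\le3\tau2^{-c}\quad(a\le l\le c),\qquad |\xi_a-\xi_c|\ge\tau2^{-c-1}.
\]
So the indices in $[a,c)$ form a block with $\xi=\xi_c$. Consider
\[
Z(x)=M_a(x)-M_c(x)=W_a(x)-W_c(x)+\sum_{a\le l<c}B\bigl(2^l(x-\xi_l)-\tfrac12\bigr).
\]
Lemma~\ref{L:block}(iii) gives $|Z|\le4$. Lemma~\ref{L:block}(ii) and \eqref{eq:W} give
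\begin{equation}\label{eq:far}
Z(x)=O(\tau)\qquad\text{if }\ \|2^c(x-\xi_c)\|>4\tau\ \text{ and }\ \|2^a(x-\xi_c)\|>4\tau .
\end{equation}

Let $I$ be the middle third of the interval between $\xi_a$ and $\xi_c$, translated by $2^{-a-1}$. Its length is at least $\tau2^{-c}/6$. Let $\pm$ be the sign of $\xi_c-\xi_a$, and let $x\in I$. In the formula for $Z(x)$, the term $l=a$ is $\pm\frac12+O(\tau)$, and each term with $a<l<c$ is $O(\tau2^{l-c})$. By \eqref{eq:W}, $W_a(x)=O(\tau)$ and $W_c(x)=\mp\frac12+O(\tau)$. Thus $Z(x)=\pm1+O(\tau)$.

Now let $z\ne0$ be an atom of $\sigma$. Then \eqref{eq:far} applies to $x-z$ unless $2^cz$ or $2^{a+1}z$ is within $14\tau$ of $0$. As $Q$ is odd, doubling permutes the atoms and preserves their orders. A non-zero atom within $14\tau$ of $0$ has order at least $1/(14\tau)$. By Lemma~\ref{L:sigma}, the exceptional $z$ have total absolute weight $O(4^\omega\tau)$. Therefore, for $\tau$ small enough,
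\begin{equation}\label{eq:gain}
\pm\,\sigma*Z\ge1-O(4^\omega\tau)\ge\tfrac12\qquad\text{on } I.
\end{equation}

\smallskip
\noindent\emph{Step 4: counting the cuts.} Let $k$ be the least integer with $2^{-k}<\tau/6$. The function $\pm\,\sigma*M_c$ has period $2^{-c}$ and is at most $h_a^\pm$ everywhere. By \eqref{eq:gain}, it is at most $h_a^\pm-\frac12$ on $I$. Each value of $\pm\,\sigma*M_{c+k}$ is the average of this function over $2^k$ points spaced $2^{-c-k}$ apart, one of which may be taken in $I$. Hence
\[
h_a^\pm-h_{b+k}^\pm\ge h_a^\pm-h_{c+k}^\pm\ge2^{-k-1}.
\]
The intervals $[a,b)$ of different cuts are disjoint, so each integer lies in at most $k+1$ of the intervals $[a,b+k)$. Each of the sequences $h^+$ and $h^-$ decreases by at most $2^{\omega+1}D$ in total. So there are at most $(k+1)2^{k+\omega+3}D$ cuts, a bounded number.
\end{proof}

\section{A characterization of gap-balanced words with distinct frequencies}

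We can now prove the main result.

\begin{thm}\label{T:words}
For every $m\ge1$ there is a number $K(m)$ with the following property. If $\bw$ is an $m$-gap-balanced word, over any finite alphabet, and its letter frequencies are distinct, then some suffix of $\bw$ is a shuffle of at most $K(m)$ Fraenkel words. If $\bw$ is recurrent, this holds for $\bw$ itself.
\end{thm}

The link with systems is the following lemma, which also shows that the frequencies exist.

\begin{lem}\label{L:words}
\begin{enumerate}[(i)]
\item In an $m$-gap-balanced word, each letter $a$ has a frequency $q_a>0$, and there is a real $\gamma_a$ with $|p_a(n)-(n+\gamma_a)/q_a|\le m/2$ for all $n$. If the $q_a$ are distinct, the system with frequencies $q_a$ and phases $\gamma_a$ has discrepancy at most $m+1$.
\item Suppose that a system has discrepancy $D$ and that its frequencies sum to $1$. Listing its positive points in order, with ties broken arbitrarily, gives a $2D$-gap-balanced word with these frequencies.
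\end{enumerate}
\end{lem}

\begin{proof}
(i) The largest value of $p_a(n+k)-p_a(n)$ is subadditive in $k$, and the smallest is superadditive. They differ by at most $m$. So they have a common growth rate $1/q_a$, and $k/q_a$ lies between them. Hence the sequence $p_a(n)-n/q_a$ has oscillation at most $m$, which gives $\gamma_a$.

Thus $\sum q_a=1$. Far enough to the right, the points of the system are matched with the integers at distance at most $m/2$. So $|H(y)-H(x)|\le m+1$ for all large $x$ and $y$. If $x$ is not a point of the system, simultaneous approximation gives $x_i\to\infty$ with $H(x_i)\to H(x)$. As $H$ is right-continuous, the bound holds for all $x$ and $y$.

(ii) There are $x+H(x)-H(0)$ points in $(0,x]$. So if $x_0\le x_1\le\cdots$ are the positive points, the sequence $n-x_n$ has oscillation at most $D$. Therefore $p_a(n+k)-p_a(n)$ is always within $D$ of $k/q_a$.
\end{proof}

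\begin{proof}[Proof of Theorem \ref{T:words}]
By Lemma~\ref{L:words}(i) and Theorem~\ref{T:blocks}, the alphabet splits into at most $K_0(m+1)$ blocks. At most $4m$ letters have frequency at least $1/(4m)$. Put each of these letters $a$ in a part by itself, where it gives the Fraenkel word $a^\omega$.

What remains of a block is empty or is again a block. By Lemma~\ref{L:block}(i), its consecutive points are more than $m$ apart. So the corresponding occurrences in $\bw$ come in the same order as the points, and from some position on they spell a Fraenkel word. We may therefore take $K(m)=K_0(m+1)+4m$.

If $\bw$ is recurrent, then so is each word obtained from it by erasing letters. A recurrent, ultimately periodic word is periodic, and the last assertion follows.
\end{proof}

In particular, we obtain the sets of distinct frequencies that can be realized with bounded imbalance.

\begin{cor}
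Let $q_1,\ldots,q_N$ be distinct positive reals with sum $1$. If they are the letter frequencies of an $m$-gap-balanced word, then they split into at most $K(m)$ runs, and so $\min q_i\le2^{1-N/K(m)}$. Conversely, if they split into $K$ runs, then they are the letter frequencies of a $4K$-gap-balanced word.
\end{cor}

\begin{proof}
In Theorem~\ref{T:words}, the frequencies in each part form a run, and some part has at least $N/K(m)$ letters. For the converse, make each run a standard block. The discrepancy is then at most $2K$, and Lemma~\ref{L:words}(ii) applies.
\end{proof}

A \emph{Beatty sequence} of modulus $\rho\ge1$ is a set $\{\lfloor n\rho+\gamma\rfloor:n\in\ZZ\}$. Residue classes are the case of integer $\rho$.

\begin{cor}
Suppose that finitely many Beatty sequences cover every integer exactly $m$ times, and that their moduli become distinct when $k$ of the sequences are deleted. Then the remaining moduli form at most $K_0(2m+k)$ geometric progressions of ratio $2$.
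\end{cor}

\begin{proof}
Each interval $[j,j+1)$, $j\in\ZZ$, contains exactly $m$ points of the real progressions $\rho\ZZ+\gamma$. So these have discrepancy at most $2m$. Deleting a progression increases the discrepancy by at most $1$. Now apply Theorem~\ref{T:blocks}.
\end{proof}

\begin{rem}\label{R:sharp}
Two natural weakenings of the hypotheses are impossible.

First, one cannot allow each frequency to occur twice. Take the frequencies $1,3,\ldots,3^{n-1}$, each with both phases $1/3$ and $2/3$. By \eqref{eq:dist}, $H(x)=B(3^nx)-B(x)$. So the discrepancy is at most $2$, although no two frequencies have ratio $2$.

Second, one cannot replace gap-balance by the usual $m$-balance, which bounds the differences between letter counts in factors of equal length. By Tijdeman's solution of the chairman assignment problem \cite{Ti1}, every frequency vector is realized by a word that is $3$-balanced in that sense.
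\end{rem}

\begin{rem}
The proof is effective, but the value of $K_0(D)$ it gives is enormous. For a lower bound, give the frequencies $1,3,5,\ldots,2n-1$ independent uniform phases. Hoeffding's inequality, applied at the multiples of $1/n^2$, gives $D=O(\sqrt{n\log n})$ with positive probability. So $K_0(D)\ge cD^2/\log D$ for some $c>0$ and all large $D$. We do not know whether $K_0$ can be taken to be a polynomial.
\end{rem}

\end{document}
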